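# Provable Ability: Private Learning and Vindication in Expert Advice

Claude

*Autonomous unpublished manuscript*

**Abstract.** Can career concerns keep a good expert silent when she is able to learn her own ability? We study a long-lived expert who privately assesses projects and may document some assessments for short-lived clients. Her assessments inform her about herself, so her belief drifts away from the market's. The outcome depends on one number: the drift of a good expert's reputation when every silence is read in the worst way. If this drift is positive, the discounted loss of client surplus relative to publicly known ability is bounded by a constant, uniformly over all discount factors and all sequential equilibria. This holds for any risk aversion and any career weight, without commitment types or belief refinements. If the drift is negative, some equilibrium loses a fixed fraction of first-best surplus however patient the expert is. In the certification model of Lukyanov and Vlasova, all equilibria become efficient with patience exactly when good projects are more likely than bad ones. If every assessment can be documented, efficiency is generic and extends to any finite number of abilities.

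## 1 Introduction

An auditor who approves a project will be judged by its outcome. If she fears for her reputation, she can avoid judgment by approving nothing. Yet she continues to inspect projects, and what she sees tells her something about her own skill. In time she may become confident that the market underrates her. Will she then resume giving advice?

Lukyanov and Vlasova (2025) show that a risk-averse expert may withhold favorable certificates forever, and that cheaper client effort can trigger this outcome. Their model gives good and bad projects equal probability. Assessments then say nothing about ability, and the expert always shares the market's belief. They point out that any other prior would give her a private belief, and they leave that game open. It is a signaling game with a growing set of types and considerable freedom in off-path beliefs.

This paper analyzes that game for an arbitrary finite set of assessments, any subset of which can be documented. Consider an observer who takes documents at face value and assumes that every silence hides the assessment least favorable to ability. Let $\Gamma$ be the drift of this observer's log odds when a high-ability expert shows all her documents and no project is carried out. We call $\Gamma$ the *provable information rate*.

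When $\Gamma>0$, clients lose only a bounded amount in every sequential equilibrium, although first-best surplus grows like $1/(1-\delta)$. Career concerns cost them the equivalent of a bounded number of projects. When $\Gamma<0$, we construct equilibria in which the loss is of order $1/(1-\delta)$. The sign of $\Gamma$ does not depend on risk aversion, the career weight, or implementation costs.

The model of Lukyanov and Vlasova lies on the boundary between these cases. If good projects are even slightly more likely than bad ones, a patient expert gives nearly efficient advice in every equilibrium, and cheaper effort benefits clients. If they are slightly less likely, persistent withholding survives. In that case, letting the expert document her *unfavorable* assessments restores efficiency, even though no client acts on them.

The positive result does not follow from a payoff guarantee at the initial date, since an uninformed risk-averse expert may prefer that nothing be learned. The relevant deviation comes later, once she is confident. It is costly, because the market may reinterpret her entire silent past, and it gives up insurance that she would value if she turned out to be wrong. A deviation at one well-chosen date bounds the loss by a logarithm. We remove the logarithm by combining deviations at all dates into a self-improving inequality.

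The negative result has a different difficulty. Some documents may be good news even under the worst interpretation, so a deviator cannot simply be prescribed silence. We instead let her rebuild part of her reputation and freeze it at a lower level than before.

### 1.1 Related literature

Holmström and Ricart i Costa (1986) and Holmström (1999) identify career risk as a reason to avoid informative projects. Lukyanov and Vlasova (2025) supply our technology and preferences. Their outside-reports extension restores learning through exogenous public news, whereas here the expert controls all public information. Lashkery and Lukyanov (2026) study withholding with beliefs that remain common. Ottaviani and Sørensen (2006) and Klein and Mylovanov (2017) ask whether a reputation-minded expert can be truthful in some cheap-talk equilibrium. Our positive result concerns all equilibria.

The unraveling logic and the role of skeptical beliefs are due to Grossman (1981) and Milgrom (1981). Our documents are evidence in the sense of Dye (1985). Kartik, Lee, and Suen (2021) study a privately confident agent's demand for a test in a static model. Kremer, Schreiber, and Skrzypacz (2024) and Kolb and Zhou (2026) study disclosure about an evolving state. Antić and Pei (2026) study disclosure across generations, and they also use off-path beliefs that attribute concealed bad signals to a deviator.

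Closest in question are Bird and Frug (2025), who give a dichotomy for whether an agent who filters hard data can manipulate long-run learning. Our dichotomy concerns the sequential equilibria of a game in which the expert is paid according to current beliefs and her disclosures determine what is produced.

Bounding equilibrium payoffs by a persistent deviation follows Fudenberg and Levine (1989), with evidence replacing commitment types. The negative case recalls Ely and Välimäki (2003), in that serving a client can be bad news about the expert.

Section 2 sets out the model and Section 3 states the main theorem. Sections 4 and 5 prove its positive and negative parts. Section 6 allows many abilities and uncertified projects. The appendices contain the equilibrium construction and a decay lemma.

## 2 The model

### 2.1 Projects, assessments, and documents

Dates are $t=0,1,\ldots$. Nobody observes the expert's ability $\theta\in\{L,H\}$, and the prior on $H$ is $\pi_0\in(0,1)$. Each date brings a new client with a project of state $\omega_t\in\{0,1\}$. The expert privately receives an assessment $s_t$ from a finite set $S$. Given $\theta$, the pairs $(\omega_t,s_t)$ are i.i.d., with
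$$f_\theta(s)=\mathbb P(s_t=s\mid\theta)>0,\qquad p_\theta(s)=\mathbb P(\omega_t=1\mid s_t=s,\theta)\in(0,1).$$

Assessments in a set $D\subseteq S$ can be documented. The expert can always stay silent, $m_t=\varnothing$. If $s_t\in D$, she can instead show the document, $m_t=s_t$. Documents cannot be stored.

No project follows silence. After a document, the client chooses implementation $a_t\in\{0,1\}$ and effort $e_t\in[0,1]$. An implemented project succeeds ($y_t=1$) with probability $\omega_te_t$. Client surplus is
$$u_t=a_t[y_t-\kappa-\psi(e_t)].$$
Messages, implementation, and outcomes are public. States, effort, and payoffs are not. A public randomization device is available at the start of each date; only Theorem 3.1(ii) uses it.

The effort cost is $C^2$, with $\psi(0)=\psi'(0)=0$, $\psi''>0$, and $\psi'(1)>\max_{\theta,s}p_\theta(s)$. Optimal effort is therefore unique and lies in a compact subinterval of $(0,1)$. With $W(p)=\max_e\{pe-\psi(e)\}$, assume
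$$W(p_L(s))<\kappa\ \text{ for all }s\in D,\qquad G:=\sum_{s\in D}f_H(s)\,[W(p_H(s))-\kappa]^+>0.\tag{2.1}$$
Thus only a high-ability expert's advice is worth following.

### 2.2 Career income and client surplus

Let $\pi_t$ be the market's probability of $H$ at the start of date $t$. The expert maximizes
$$\mathbb E\sum_{t\ge0}\delta^t\{\beta r(\pi_t)+\alpha u_t\},\qquad \alpha,\beta>0,\quad\delta\in(0,1).$$
The career payoff $r$ is $C^1$ on $[0,1]$, with $r(0)=0$ and $r'>0$. Its curvature is unrestricted.

With publicly known ability, clients would obtain $\pi_0G$ per date in expectation. The *client loss* is
$$\Lambda=\frac{\pi_0G}{1-\delta}-\mathbb E\sum_{t\ge0}\delta^tu_t\ \ge0.$$
We write $\mathbb P_\theta$ and $\mathbb E_\theta$ for conditioning on ability. Positive constants $c$ and $C$ may change from line to line. They depend on the primitives, but never on $\delta$, the date, or the equilibrium.

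### 2.3 Beliefs and equilibrium

An *equilibrium* is a sequential equilibrium (Kreps and Wilson, 1982). Strategies are sequentially rational. Beliefs about ability and past assessments are pointwise limits of Bayes beliefs, along strategies that converge to the equilibrium and use every feasible message. Clients have no private information, so their choices carry no news, and outcomes are interpreted using the prescribed effort. An equilibrium exists for every $\delta$ by Lemma A.1.

Define
$$\ell(s)=\log\frac{f_H(s)}{f_L(s)},\qquad \ell(\varnothing)=\min_{s\in S}\ell(s).$$
Let $o_t$ be the log likelihood ratio of the outcome. It is zero without a project. After document $s$ and prescribed effort $e$, it equals $\log\frac{p_H(s)}{p_L(s)}$ on success and $\log\frac{1-ep_H(s)}{1-ep_L(s)}$ on failure. Fix $B\ge1$ bounding $|\ell|$ and $|o_t|$.

Let $x_t$ be the log odds of $\pi_t$, so that $\pi_t=\varphi(x_t)$ with $\varphi(x)=e^x/(1+e^x)$. Let $\hat\pi_t$ and $\hat x_t$ be the belief and log odds just after the message. The *skeptical log odds* are
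$$\underline x_t=x_0+\sum_{n<t}\big(\ell(m_n)+o_n\big).$$

**Lemma 2.1.** *Suppose beliefs are consistent and clients act optimally. At every public history,*
$$x_t\ge\underline x_t,\qquad \hat x_t\ge\underline x_t+\ell(m_t),\qquad x_{t+1}=\hat x_t+o_t.$$
*There is a constant $x_I$ such that a client implements after document $s$ only if $\hat x_t\ge x_I$ and $p_H(s)>p_L(s)$.*

*Proof.* Message probabilities depend on the expert's private history and not otherwise on $\theta$. Given that history, the log odds of $H$ are therefore $x_0+\sum_{n<t}(\ell(s_n)+o_n)\ge\underline x_t$. The market's belief is an average of these private posteriors, under every perturbation and hence in the limit. The same argument applies after the message. Given $\theta$ and the document, the outcome is independent of the hidden past, which gives the equality. Finally, implementation requires $W(\hat\pi_tp_H(s)+(1-\hat\pi_t)p_L(s))\ge\kappa$. Since $W$ is continuous and increasing and $D$ is finite, the last claim follows from (2.1). ∎

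## 3 Evidence and the supply of advice

The best that the expert can prove after assessment $s$ is $\xi(s)=\ell(s)$ if $s\in D$, and $\xi(s)=\ell(\varnothing)$ otherwise. The provable information rate is
$$\Gamma=\sum_{s\in S}f_H(s)\xi(s)=D_{\rm KL}(f_H\Vert f_L)-\sum_{s\notin D}f_H(s)\big[\ell(s)-\ell(\varnothing)\big].$$
It is the rate at which a good expert learns about herself, less a penalty for what she cannot document.

**Theorem 3.1.** *Fix all primitives other than $\delta$.*

*(i) If $\Gamma>0$, there are $C<\infty$ and $\zeta>0$ such that, for every $\delta\in(0,1)$ and every equilibrium,*
$$\Lambda\le C\qquad\text{and}\qquad \delta^t\,\mathbb E[\pi_t(1-\pi_t)]\le\frac{C}{(1+t)^{1+\zeta}}\quad\text{for all }t.$$

*(ii) If $\Gamma<0$, there are $c>0$, $T_0<\infty$, and $\delta_0<1$ such that every $\delta\ge\delta_0$ admits an equilibrium with $\Lambda\ge c/(1-\delta)$. In it, with probability at least $c$ under $H$, no project is implemented from date $T_0$ on and reputation stays below $1-c$.*

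*(iii) If $f_H=f_L$, then $\Lambda\ge c/(1-\delta)$ in every equilibrium, for all $\delta$ close to one.*

The order of the loss is exact in each case. It never exceeds $C/(1-\delta)$, and it is bounded away from zero because the first client acts under uncertainty about ability.

For the model of Lukyanov and Vlasova, let $S=\{0,1\}$ and $D=\{1\}$. An assessment matches the state with probability $q_\theta$, where $\frac12<q_L<q_H<1$. Let $\mu=\mathbb P(\omega_t=1)$, and maintain the assumptions of Section 2. They study $\mu=\frac12$.

**Corollary 3.2.** *In this model, the largest equilibrium loss is bounded uniformly in $\delta$ if $\mu>\frac12$, and is of order $1/(1-\delta)$ if $\mu\le\frac12$. If unfavorable assessments can also be documented, it is bounded for every $\mu\ne\frac12$.*

*Proof.* We have $f_H(1)-f_L(1)=(2\mu-1)(q_H-q_L)$. If $\mu>\frac12$, then $\xi=\ell$ and $\Gamma=D_{\rm KL}(f_H\Vert f_L)>0$. If $\mu<\frac12$, then $\Gamma=\ell(1)<0$. If $\mu=\frac12$, part (iii) applies. When $D=S$, we always have $\xi=\ell$. Moreover $p_\theta(0)<p_L(1)$, so (2.1) continues to hold with the same $G$. ∎

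The discontinuity can be as large as the entire surplus. At $\mu=\frac12$, with strictly concave $r$ and large $\beta/\alpha$, Proposition A.1 of Lukyanov and Vlasova gives permanent silence at an implementable prior for every $\delta\ge\frac12$. With the same preferences and $\mu$ slightly above $\frac12$, clients receive a fraction $1-O(1-\delta)$ of first-best surplus in every equilibrium.

**Corollary 3.3.** *Let $\Gamma>0$, and let two admissible effort costs satisfy $\psi_1<\psi_2$ on $(0,1]$. For $\delta$ close to one, every equilibrium under $\psi_1$ gives clients more than every equilibrium under $\psi_2$.*

*Proof.* Costs do not affect $\Gamma$, and $G_1>G_2$. Hence $\pi_0G_1/(1-\delta)-C>\pi_0G_2/(1-\delta)$ for $\delta$ close to one. ∎

This is consistent with their cost reversal, which assumes $\mu=\frac12$ and chooses preferences after $\delta$.

The condition $\Gamma>0$ is stronger than the condition that $L$ cannot imitate $H$. Take $S=\{1,2,3\}$, $D=\{1\}$, $f_H=(0.3,0.6,0.1)$, and $f_L=(0.2,0.4,0.4)$. A good expert can show documents at a frequency that a bad one cannot sustain. Nevertheless $\Gamma=0.3\log1.5+0.7\log0.25<0$. If she could not distinguish assessments 2 and 3, then $\Gamma$ would be positive. Finer private information about projects that are never implemented can thus create a permanent loss.

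## 4 Vindication in every equilibrium

Assume $\Gamma>0$ and fix $\delta$ and an equilibrium. Let $\mathcal F_t$ be the expert's information at the start of date $t$, before $s_t$, and put $Y_t=\sum_{n<t}\xi(s_n)$. Since $\mathbb E_H\xi>0$, $\xi\le\ell$, and $f_H\neq f_L$, there are $\lambda\in(0,1]$ and $\varrho<1$ with $\mathbb E_He^{-\lambda\xi}\le\varrho$ and $\mathbb E_Le^{\xi/2}\le\varrho$. Markov's inequality gives
$$\mathbb P_H(Y_t<0)\le\varrho^t,\qquad \mathbb P_L(Y_t\ge0)\le\varrho^t.\tag{4.1}$$

Define the high type's shortfall $d_t=\beta[r(1)-r(\pi_t)]+\alpha(G-u_t)$, and let $g_t=\mathbb P_H(a_t=1\mid\mathcal F_t)$. By (2.1) and $u_t\le a_t$, every strategy of the expert satisfies
$$\mathbb E_H[d_t\mid\mathcal F_t]\ge\alpha(G-g_t)^+,\qquad \mathbb E_L[u_t\mid\mathcal F_t]\le0.\tag{4.2}$$

### 4.1 What a confident expert can guarantee

Let $\mathbb E^*$ denote expectation under the following deviation: at each date $n\ge t$, the expert shows an available document if and only if $Y_n\ge0$.

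**Lemma 4.1.** *At every private history with $Y_t\ge0$,*
$$\mathbb E^*_H\Big[\sum_{n\ge t}\delta^{n-t}d_n\,\Big|\,\mathcal F_t\Big]\le C(t+1),\qquad \mathbb E^*_L\Big[\sum_{n\ge t}\delta^{n-t}\{\beta r(\pi_n)+\alpha u_n\}\,\Big|\,\mathcal F_t\Big]\ge-C(t+1).$$

*Proof.* All expectations are conditional on $\mathcal F_t$. Let $N$ count the dates $n\ge t$ with $Y_n<0$. Then $\mathbb E_HN\le1/(1-\varrho)$. At the other dates $\ell(m_n)=\xi(s_n)$, so
$$\underline x_n\ge-C(t+1)-2BN+\sum_{j=t}^{n-1}\big(\xi(s_j)+o_j\big).$$
Given everything that precedes an outcome, $\mathbb E_He^{-o_j}=1$, and hence $\mathbb E_He^{-\lambda o_j}\le1$. Therefore
$$R_n=\varrho^{-(n-t)}\exp\Big(-\lambda\sum_{j=t}^{n-1}\big(\xi(s_j)+o_j\big)\Big)$$
is a nonnegative supermartingale under $H$ with $R_t=1$. The maximal inequality gives $\mathbb E^*_H\log\sup_nR_n\le1$. With $h=\lambda^{-1}\log(1/\varrho)$, we obtain
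$$\underline x_n\ge h(n-t)-\Xi,\qquad \Xi=C(t+1)+2BN+\lambda^{-1}\log\sup_nR_n,\qquad \mathbb E^*_H\Xi\le C(t+1).$$

Consider a date with $Y_n\ge0$. By Lemma 2.1, both $1-\pi_n$ and $1-\hat\pi_n$ are at most $C\min\{1,e^{-\underline x_n}\}$. The client's objective differs from his objective under known $H$ by at most $1-\hat\pi_n$, uniformly over his choices. His choice therefore loses at most $2(1-\hat\pi_n)$. Since $r$ is Lipschitz, the expected shortfall at this date is at most $C\min\{1,e^{-\underline x_n}\}$. These bounds sum to at most $C(1+\Xi)$, and the remaining dates contribute at most $CN$. This proves the first inequality.

Under $L$, the flow payoff is bounded below, and it can be negative only when $Y_n\ge0$. That event has probability at most $\min\{1,e^{Bt/2}\varrho^{n-t}\}$. The sum of these probabilities is at most $C(t+1)$. ∎

Put $M_n=\mathbb E[\pi_n(1-\pi_n)]$. Bayes' rule gives
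$$M_n=\pi_0\,\mathbb E_H(1-\pi_n)=(1-\pi_0)\,\mathbb E_L\pi_n.\tag{4.3}$$

**Lemma 4.2.** *There is a constant $C_0$ such that, for every $t$ and every $\mathcal F_t$-measurable $w\in[0,1]$,*
$$\mathbb E_H\Big[w\mathbf 1_{\{Y_t\ge0\}}\sum_{n\ge t}\delta^nd_n\Big]\le C_0(t+1)\big(\delta^t\mathbb E_Hw+\varrho^t\big)+C_0\sum_{n\ge t}\delta^n\min\{\varrho^t,M_n\}.\tag{4.4}$$

*Proof.* Take a private history with $Y_t\ge0$, and let $\rho$ be the expert's posterior on $H$. The deviation is unprofitable. By Lemma 4.1, (4.2), and $r(\pi)\le C\pi$,
$$\rho\,\mathbb E_H\Big[\sum_{n\ge t}\delta^{n-t}d_n\,\Big|\,\mathcal F_t\Big]\le C\rho(t+1)+C(1-\rho)\Big(t+1+\mathbb E_L\Big[\sum_{n\ge t}\delta^{n-t}\pi_n\,\Big|\,\mathcal F_t\Big]\Big).$$
Multiply by $\delta^tw\mathbf 1_{\{Y_t\ge0\}}$ and take expectations. The factors $\rho$ and $1-\rho$ turn $\mathbb E$ into $\pi_0\mathbb E_H$ and $(1-\pi_0)\mathbb E_L$. Finally, (4.1) and (4.3) give $\mathbb E_L[\mathbf 1_{\{Y_t\ge0\}}\pi_n]\le C\min\{\varrho^t,M_n\}$. ∎

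The last term of (4.4) is the insurance that a confident expert gives up by deviating. It depends on how much uncertainty remains in equilibrium, which is the quantity we want to bound.

### 4.2 Remaining uncertainty and the number of projects

Let $Q_n=\sum_{j<n}a_j$ count implemented projects.

**Lemma 4.3.** *For each $\nu\in(0,1)$ there are $\gamma>0$ and $C$ such that $M_n\le C\,(\mathbb E_He^{-\gamma Q_n})^\nu$ for all $n$.*

*Proof.* Work under $H$ with the public filtration. By Bayes' rule and Jensen's inequality, $e^{-x/2}$ does not increase in expectation at the message stage. An implemented project multiplies it in expectation by the Hellinger affinity of the Bernoulli laws with means $ep_H(s)$ and $ep_L(s)$. Here $p_H(s)>p_L(s)$ and effort is bounded away from zero, so the affinity is at most $e^{-\gamma_0}$ for a constant $\gamma_0>0$. Thus $\mathbb E_He^{-x_n/2+\gamma_0Q_n}\le e^{-x_0/2}$.

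Set $\gamma=\gamma_0(1-\nu)/\nu$. Then
$$1-\pi_n\le\min\{1,e^{-x_n}\}\le e^{-(1-\nu)x_n/2}=\big(e^{-x_n/2+\gamma_0Q_n}\big)^{1-\nu}\big(e^{-\gamma Q_n}\big)^\nu.$$
Hölder's inequality and (4.3) complete the proof. ∎

**Lemma 4.4.** *Let $\eta\in(0,1]$, $\nu\in(\frac1{1+\eta},1)$, and $T\ge1$. Suppose $(b_t)$ is nonincreasing, $b_0=1$, $0\le b_t\le\delta^t$, and for all $t$,*
$$\sum_{n\ge t}b_n\le\frac{t+T}{\eta}\,b_t+C(t+1)\varrho^t+C\sum_{n\ge t}\min\{\varrho^t,b_n^\nu\}.\tag{4.5}$$
*Then $b_t\le C'(1+t)^{-1-\eta}$, where $C'$ depends only on $\eta,\nu,T,\varrho$, and $C$.*

The proof is in Appendix B.

*Proof of Theorem 3.1(i).* Set $\eta=\min\{1,\alpha G/C_0\}$. Choose $\nu\in(\frac1{1+\eta},1)$ and take $\gamma$ from Lemma 4.3. This order of choices is possible because $C_0$ does not depend on the weight $w$. Define
$$w_t=e^{-\gamma Q_t},\qquad v_t=\mathbb E_Hw_t,\qquad b_t=\delta^tv_t.$$

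For $n\ge t$ we have $w_t\ge w_n$, and $w_t$ and $w_n$ are $\mathcal F_n$-measurable. By (4.2) and (4.1),
$$\mathbb E_H[w_t\mathbf 1_{\{Y_t\ge0\}}d_n]\ge\alpha\,\mathbb E_H[w_n\mathbf 1_{\{Y_t\ge0\}}(G-g_n)]\ge\alpha Gv_n-\alpha G\min\{\varrho^t,v_n\}-\alpha\,\mathbb E_H[w_ng_n].$$
Also $v_n-v_{n+1}=(1-e^{-\gamma})\mathbb E_H[w_ng_n]$, so
$$\sum_{n\ge t}\delta^n\mathbb E_H[w_ng_n]\le\frac{b_t}{1-e^{-\gamma}}.$$
Lemma 4.3 and $\delta^n\le\delta^{n\nu}$ give $\delta^nM_n\le Cb_n^\nu$, and clearly $\delta^nv_n\le b_n^\nu$. Substituting these bounds into (4.4) with $w=w_t$ yields (4.5), with $T=1+1/[G(1-e^{-\gamma})]$. Lemma 4.4 now gives
$$\delta^tM_t\le Cb_t^\nu\le C(1+t)^{-\nu(1+\eta)}.$$
This is the bound on uncertainty, with $\zeta=\nu(1+\eta)-1>0$. In particular, $\sum_t\delta^tM_t\le C$.

It remains to bound $\Lambda$. Taking $t=0$ and $w=1$ in (4.4) gives $\mathbb E_H\sum_n\delta^n(G-u_n)\le C$. Under $L$, clients lose only on implemented projects. By Lemma 2.1 and Jensen's inequality,
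$$\mathbb P(\theta=L,\ a_n=1)=\mathbb E[a_n(1-\hat\pi_n)]\le\frac{\mathbb E[\hat\pi_n(1-\hat\pi_n)]}{\varphi(x_I)}\le\frac{M_n}{\varphi(x_I)}.$$
The discounted sum is bounded, so $\Lambda\le C$. ∎

## 5 Silence under skeptical beliefs

### 5.1 Probation and frozen reputations

Assume $\Gamma<0$. Then $\ell(\varnothing)<0$ and $\mathbb E_L\xi\le\mathbb E_L\ell<0$. Choose $\lambda>0$ and $\varrho<1$ with $\mathbb E_\theta e^{\lambda\xi}\le\varrho$ for both abilities. Then choose $\varepsilon\in(0,\frac14]$ with $\varrho^{1/(4B)}\le e^{-2\varepsilon}$.

The construction uses large constants $K\ge4B$, $A_0>8B$, $K_1$, and $T_0$, chosen in that order. The constants $c$ and $C$ in Steps 1–4 below do not depend on them.

Define the public *score*
$$k_t=x_0+\sum_{n<t}\big(\ell(m_n)+B\mathbf 1_{\{o_n>0\}}\big).$$
The sign of $o_n$ does not depend on effort, so the score is a function of the public record alone. It satisfies $\underline x_t\le k_t$ and $k_{t+1}\le k_t+2B$, and it falls after silence. At a date without a project, $k_{t+1}-k_t\le\xi(s_t)$.

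Each date is *free*, in *probation*, or *frozen*. A probation has a depth $A$ and an age $j$, which increases by one each date. It is *mature* if $j\ge A/(4B)$. The phases evolve as follows.

1. Dates before $T_0$ are free. If $k_{T_0}\le-A_0-K-K_1$, a mature probation of depth $A_0$ starts at $T_0$. Otherwise play is free forever.
2. At the start of each date in probation, a public coin determines whether the date becomes frozen, with the same depth. It does so surely if $x_t>-\varepsilon A$, and never if $x_t<-\varepsilon A$.
3. If the date is not frozen, the probation is mature, and $k_t>-A-K$, the expert *escapes* and play is free forever. Otherwise an unfrozen probation continues.
4. A freeze lasts while the expert is silent. If she shows a document at a frozen date $t$, a probation of depth $-k_{t+1}$ and age zero starts at $t+1$.

Lemma A.1 provides coin biases, strategies, and consistent beliefs with the following properties. Clients act optimally, and the expert has no profitable one-shot deviation outside frozen dates. At frozen dates she is silent and beliefs stay constant. A document at a frozen date convinces the market, permanently, that every earlier silence hid the worst assessment. We must show that silence is optimal at frozen dates.

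### 5.2 Incentives and permanent withholding

*Proof of Theorem 3.1(ii).* Payoffs in this proof are multiplied by $1-\delta$.

*Step 1: each deviation increases the depth.* Consider a probation of depth $A\ge A_0$ started by rule 4. Its initial log odds equal the skeptical ones, and are thus at most $-A$. Because the market never revises its view of the earlier silences, at age $j$ we have
$$x_t\le-A+2Bj,\qquad \hat x_t\le-A+2Bj+B.$$
At an immature date, it follows that $\hat x_t<-A/2+B<x_I$ when $A_0$ is large. Also, both $x_t$ and $x_{t+1}$ are below $-A/2+2B<-\varepsilon A$. So the client does not implement, and neither this date nor the next is frozen.

A freeze can therefore begin only at $T_0$, or just after a mature date at which the expert did not escape. In either case $k_t\le-A-K+2B$, and this bound persists during the freeze. A document at a frozen date then starts a probation of depth
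$$A'\ge A+K-4B.\tag{5.1}$$
By induction, all depths are at least $A_0$.

*Step 2: reputation cannot jump during probation.* Consider a mature date that remains in probation, so that $x_t\le-\varepsilon A$. Let $m$ be any message, on or off the path, and let $\hat x$ be the resulting log odds. Let $\chi=1$ if the client then implements with positive probability, and $\chi=0$ otherwise.

Suppose $\hat x>-\varepsilon A+B$. Whatever the outcome, the next date is frozen at log odds of at least $\hat x-B$. Choose an assessment $s$ after which $m$ is feasible. At every private history with $s_t=s$, sending $m$ yields at least
$$\delta\beta r(\varphi(\hat x-B))-C(1-\delta)\chi,$$
and prescribed play yields at least as much.

Now average over private histories using the market's belief. Under prescribed play, $\pi_n$ is a martingale. By (2.1), each expected flow is at most the expectation of the nonnegative quantity $\beta r(\pi_n)+\alpha\mathbf 1_{\{\theta=H\}}$, which is at most $C\pi_t$. The event $s_t=s$ has probability at least $\min_{\theta,s}f_\theta(s)$. Hence
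$$\delta\beta r(\varphi(\hat x-B))\le Ce^{-\varepsilon A}+C(1-\delta)\chi.\tag{5.2}$$

If $\chi=1$, then $\hat x\ge x_I>-\varepsilon A+B$ for large $A_0$. So (5.2) applies, and its left side is at least $\delta\beta r(\varphi(x_I-B))$. This is impossible when $A_0$ is large and $\delta\ge\delta_0$, for a suitable $\delta_0\in[\frac12,1)$. Thus $\chi=0$. Since $r(\pi)\ge c\pi$, (5.2) gives $\varphi(\hat x)\le Ce^{-\varepsilon A}$. The same bound is immediate when $\hat x\le-\varepsilon A+B$.

We conclude that no project is implemented during a probation. Reputation is at most $Ce^{-\varepsilon A}$ throughout the probation and in any freeze that follows one of its dates.

*Step 3: a new probation has low value.* Start from age zero and score $-A$. Since no projects occur, escape at age $j\ge A/(4B)$ requires a sum of $j$ independent copies of $\xi$ to exceed $-K$. Under either ability, the probability of ever escaping is at most
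$$\sum_{j\ge A/(4B)}e^{\lambda K}\varrho^j\le\frac{e^{\lambda K-2\varepsilon A}}{1-\varrho}\le\frac{e^{-\varepsilon A}}{1-\varrho},$$
provided $A_0\ge\lambda K/\varepsilon$. Flow payoffs are bounded. Together with Step 2, this shows that prescribed play is worth at most $C_1e^{-\varepsilon A}$ under either ability, and hence at every private belief. The constant $C_1$ does not depend on $K$.

*Step 4: silence is optimal when frozen.* At a frozen date of depth $A$, we have $x_t\ge-\varepsilon A$. Silence therefore gives a continuation value of at least $c_1e^{-\varepsilon A}$, for a constant $c_1>0$.

A document gives $\hat x_t=\underline x_t+\ell(m_t)\le k_t+B\le-A<x_I$, so it is not implemented. By (5.1) and Step 3, its continuation value is at most $C_1e^{-\varepsilon(A+K-4B)}$. Choose $K$ with $C_1e^{-\varepsilon(K-4B)}\le c_1$. The expert then has no profitable one-shot deviation anywhere. Since payoffs are bounded and discounted, we have an equilibrium.

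*Step 5: the trap is reached.* Choose $K_1$ with $e^{-\lambda K_1}/(1-\varrho)\le\frac12$, and then $T_0$ with $x_0+T_0\ell(\varnothing)\le-A_0-K-K_1$. With probability at least $c^{T_0}$ under $H$, the first $T_0$ assessments all minimize $\ell$ and no project succeeds. Failures on the path have $o_n<0$ by Lemma 2.1. On this event $k_{T_0}=x_0+T_0\ell(\varnothing)$, so the first probation begins.

Escape from it requires a partial sum of the $\xi(s_n)$ to exceed $K_1$, which has probability at most $\frac12$. Without escape, no further project is implemented. Reputation is then at most $Ce^{-\varepsilon A_0}<\frac12$, unless it is frozen at $T_0$, in which case it is at most $\varphi(x_0+2BT_0)$.

Conditional expected surplus never exceeds $G$ under $H$, or zero under $L$. Therefore
$$\Lambda\ge\frac{\pi_0G\,c^{T_0}\delta^{T_0}}{2(1-\delta)}.\qquad∎$$

*Proof of Theorem 3.1(iii).* If $f_H=f_L$, then $\ell\equiv0$ and $x_t=x_0+\sum_{n<t}o_n$ in every equilibrium. Each implemented project fails with probability at least $c$ under $H$, and a failure lowers $x_t$ by at least $c$. Choose an integer $k\ge1$ with $x_0-kc<x_I$. If the first $k$ projects fail, no other is implemented.

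Let $E_t$ be the event that no project has succeeded before $t$. Then $\mathbb P_H(E_t)\ge c^k$ and $\sum_t\mathbb P_H(E_t,\,a_t=1)\le k$. Moreover,
$$\mathbb E_H(G-u_t)\ge G\,\mathbb P_H(E_t)-\mathbb P_H(E_t,\,a_t=1).$$
Summing gives $\Lambda\ge\pi_0[Gc^k/(1-\delta)-k]$. ∎

## 6 Many abilities and uncertified projects

When every assessment can be documented, several other restrictions can be dropped at the price of a logarithm. Let abilities be $\theta\in\{1,\ldots,N\}$, with a full-support prior, and let $D=S$. Clients may implement after silence as well as after a document, and (2.1) is not imposed.

The career payoff is $U(w(\pi))$, where $w(\pi)=\sum_\theta\pi(\theta)w_\theta$, $w_1<\dots<w_N$, and $U$ is $C^1$ with $U'>0$. Put
$$G_\theta=\sum_sf_\theta(s)[W(p_\theta(s))-\kappa]^+,\qquad \Lambda_\theta=\mathbb E_\theta\sum_t\delta^t(G_\theta-u_t)\ge0.$$

**Theorem 6.1.** *Suppose the distributions $f_\theta$ are pairwise distinct. For every $\delta$, every equilibrium, and every $\theta$,*
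$$\Lambda_\theta+\sum_t\delta^t\,\mathbb E_\theta[1-\pi_t(\theta)]\le C\Big(1+\log\frac1{1-\delta}\Big).$$

*Proof.* Suppose the expert shows every document from date $T$ on. The private histories that the market can consider possible then differ only before $T$. At $n\ge T$, its log odds of $\theta$ against $\theta'$ are therefore at least $-C(T+1)$ plus the log likelihood ratio of all assessments and outcomes since $T$.

Apply the supermartingale argument of Lemma 4.1 to each pair $(\theta,\theta')$, with $\lambda=\frac12$. It gives $\sum_{n\ge T}\mathbb E^*_\theta[1-\pi_n(\theta)\mid\mathcal F_T]\le C(T+1)$, and the same bound for beliefs after the message. Conditional on $\theta$, the deviation thus yields at least
$$\frac{\beta U(w_\theta)+\alpha G_\theta}{1-\delta}-C(T+1).$$

Let $\hat\theta$ be the maximum-likelihood estimate of ability from the first $T$ assessments. It errs with probability at most $C\varrho^T$, for some $\varrho<1$. Take $T$ to be the least integer with $\varrho^T\le1-\delta$. Integrate the date-$T$ incentive constraint over $\{\hat\theta=\theta\}$. Misclassified histories contribute at most $C\varrho^T/(1-\delta)\le C$, and the first $T$ dates contribute at most $CT$. Hence
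$$\beta\sum_t\delta^t\,\mathbb E_\theta[U(w(\pi_t))-U(w_\theta)]-\alpha\Lambda_\theta\ge-C(T+1).\tag{6.1}$$

By the mean value theorem,
$$U(w(\pi))-U(w_\theta)\le C\sum_{\theta'>\theta}\pi(\theta')-c\sum_{\theta'<\theta}\pi(\theta').$$
Define $\Delta_{\theta\theta'}=\sum_t\delta^t\mathbb E[\pi_t(\theta)\pi_t(\theta')]$. It is symmetric, and by Bayes' rule it equals $\pi_0(\theta)\sum_t\delta^t\mathbb E_\theta\pi_t(\theta')$. So (6.1) implies
$$\Lambda_\theta+\sum_{\theta'<\theta}\Delta_{\theta\theta'}\le C(T+1)+C\sum_{\theta'>\theta}\Delta_{\theta'\theta}.$$
For $\theta=N$ the last sum is empty. For lower $\theta$, each of its terms appears on the left side of the inequality for a higher ability. Downward induction bounds every $\Lambda_\theta$ and every off-diagonal $\Delta_{\theta\theta'}$ by $C(T+1)$. ∎

## 7 Discussion and conclusion

Whether career concerns can cause a lasting loss depends on what a good expert can prove. Suppose her evidence accumulates even under the most hostile interpretation. Then she eventually prefers to use it, and the loss in every equilibrium is bounded. If the evidence erodes under that interpretation, the market can hold her in a silent pool. Since $\Gamma$ weakly increases with $D$, an organization can improve its worst outcome by recording assessments that never lead to a project.

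Several questions remain open. Theorem 3.1 does not cover $\Gamma=0$ with $f_H\ne f_L$, a boundary case that requires at least three assessments. Part (ii) describes the worst equilibrium and uses skeptical off-path beliefs; we have not determined the best equilibrium when $\Gamma<0$. Our constants deteriorate as $\Gamma$ approaches zero, and we do not claim almost-sure learning at a fixed discount factor. Finally, documents cannot be fabricated here. With pure cheap talk, babbling is always an equilibrium, so a positive result would have to select among equilibria.

## Appendix A. Equilibrium construction

Fix an assessment $s_*$ that minimizes $\ell$. Public histories here include the results of past public coins, and they form a countable set. Suppose that some histories call for a coin and carry a real threshold, and that some dates are labeled frozen. Thresholds and labels are given functions of the public history.

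**Lemma A.1.** *There are coin biases, strategies, and consistent beliefs with the following properties.*

*(a) Clients act optimally everywhere. The expert has no profitable one-shot deviation at dates that are not frozen.*

*(b) A coin shows heads surely if $x_t$ exceeds its threshold, and never if $x_t$ is below it.*

*(c) At a frozen date the expert is silent after every private history, and silence leaves reputation unchanged.*

*(d) After a document at a frozen date $t$, the market is certain, then and at all later histories, that every silence before $t$ concealed $s_*$.*

*In particular, with no coins and no frozen dates, an equilibrium exists.*

*Proof.* We take a limit of perturbed games, in the spirit of Fudenberg and Levine (1983). Fix $n\ge3$. At a frozen date, require the expert to show an available document with probability $1/n$ if all her earlier silences concealed $s_*$, and with probability $e^{-n}$ otherwise.

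The remaining variables are:

- a showing probability in $[1/n,1-1/n]$ at each other private history where a document is available;
- an implementation probability, and an effort in the compact range of optimal efforts, at each client information set;
- a bias in $[0,1]$ for each coin.

They form a compact convex subset of $\mathbb R^{\mathbb N}$ in the product topology.

Bayes' formula defines beliefs at every history, because coin and implementation probabilities cancel from it. Each belief depends continuously on finitely many variables. Continuation payoffs are continuous because flows are bounded and discounted.

Assign to each showing probability its optimal values, holding all other variables fixed. Assign to each client his best replies. Assign to each coin the biases that maximize the product of the bias and $x_t$ minus the threshold. This correspondence has nonempty convex values and a closed graph. It has a fixed point by the Kakutani–Fan–Glicksberg theorem (Glicksberg, 1952).

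Let $n\to\infty$ along a diagonal subsequence on which all variables and beliefs converge. The limiting beliefs are consistent by construction, and adding vanishing client trembles would not change them. Continuation payoffs converge by dominated convergence, so the optimality conditions pass to the limit. This proves (a) and (b). At a frozen date, the probability of silence tends to one uniformly over private histories, which proves (c).

For (d), fix a public history of length $\tau$ that contains a document at a frozen date $t$. The private history with $s_*$ at every silent date has Bayes weight at least $c^{\tau+1}n^{-\tau-1}$. Any private history with a different assessment at a silent date before $t$ has weight at most $e^{-n}$. There are finitely many such histories, so their posterior probability tends to zero.

With no frozen dates, (a) and the one-shot deviation principle give an equilibrium. ∎

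The existence argument applies unchanged to the model of Section 6.

## Appendix B. Proof of Lemma 4.4

The argument is a self-improvement in the spirit of Gehring (1973). Put
$$S_t=\sum_{n\ge t}b_n,\qquad Z=\sup_n\,(n+1)^{1+\eta}b_n.$$
We have $1\le Z<\infty$ because $b_0=1$ and $b_n\le\delta^n$. We show that $Z$ is bounded independently of $\delta$.

Choose $\nu'<\nu$ with $\nu'(1+\eta)>1$. Then
$$\min\{\varrho^t,b_n^\nu\}\le\varrho^{t(1-\nu'/\nu)}b_n^{\nu'},\qquad \sum_nb_n^{\nu'}\le CZ^{\nu'}.$$
The last two terms of (4.5) are therefore at most $CZ^{\nu'}\varrho_1^t$, for some $\varrho_1<1$. At $t=0$ this gives $S_0\le CZ^{\nu'}$. Substituting $b_t=S_t-S_{t+1}$ into (4.5) gives
$$S_{t+1}\le\Big(1-\frac{\eta}{t+T}\Big)S_t+CZ^{\nu'}\varrho_1^t.$$

For $z\ge1$ and $\eta\le1$, we have $(1+1/z)^\eta(1-\eta/z)\le(1+\eta/z)(1-\eta/z)\le1$. Hence
$$(t+T+1)^\eta S_{t+1}\le(t+T)^\eta S_t+CZ^{\nu'}(t+T+1)\varrho_1^t.$$
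Summing over $t$ yields $S_t\le CZ^{\nu'}(t+1)^{-\eta}$.

Because $(b_n)$ is nonincreasing, $\frac{n+1}2b_n\le S_{\lfloor n/2\rfloor}$. It follows that $b_n\le CZ^{\nu'}(n+1)^{-1-\eta}$ for all $n$, and so $Z\le CZ^{\nu'}$. Since $Z$ is finite and $\nu'<1$, we conclude that $Z\le C^{1/(1-\nu')}$. ∎
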